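\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vare}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newtheorem{thm}{}[section]

\title{Sparse pairs and almost-bipartite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{almost-bipartite} if it has no triangle, and deleting some stable set leaves a graph of maximum degree at most one. Chudnovsky, Fox, Scott, Seymour and Spirkl proved that for each such graph $H$ there are $\vare,s>0$ with the following property. If $G$ has $n>1$ vertices and maximum degree below $\vare n$, and $0<c\le 1$, then either
\begin{itemize}
\item $G$ has at least $\vare c^s n^{|H|}$ induced copies of $H$; or
\item some two disjoint vertex sets, of sizes at least $\vare c^s n$ and $\vare n$, have edge density at most $c$ between them.
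\end{itemize}
In particular, their ``sparse linear conjecture'' is true for almost-bipartite graphs. We give a short, self-contained proof. The game used in the original argument is replaced by one extremal choice inside a Ramsey graph, and a stronger lemma about edges lets us embed $H$ greedily.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A \emph{copy} of $H$ in $G$ is an isomorphism from $H$ onto an induced subgraph of $G$. If there is one then $G$ \emph{contains} $H$, and if not then $G$ is \emph{$H$-free}. We write $N(v)$ for the neighbourhood of a vertex $v$, and $N[v]$ for $N(v)\cup\{v\}$. For $X,Y\subseteq V(G)$, not necessarily disjoint, $e(X,Y)$ is the number of pairs $(x,y)\in X\times Y$ with $x,y$ adjacent.

We follow the terminology of~\cite{pp3}. Thus $G$ is \emph{$\vare$-bounded} if every set $N[v]$ has size less than $\vare|G|$. An \emph{$(x,y)$-pair} consists of disjoint sets $A,B\subseteq V(G)$ with $|A|\ge x$ and $|B|\ge y$. It is \emph{$c$-sparse} if $e(A,B)\le c|A||B|$, and \emph{anticomplete} if $e(A,B)=0$.

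Erd\H{o}s, Hajnal and Pach~\cite{EHP} showed that an $H$-free graph has two disjoint sets of polynomial size, joined by all possible edges or by none. Conlon, Fox and Sudakov~\cite{CFS} asked whether one of the sets can be made linear. As explained in~\cite{pp3}, a theorem of R\"odl~\cite{rodl} turns their question into the \emph{sparse linear conjecture}:

\begin{thm}\label{conj}
{\bf Conjecture: }Each graph $H$ admits $\vare>0$ such that all $\vare$-bounded $H$-free graphs with $n>1$ vertices have an anticomplete $(\vare n^{\vare},\vare n)$-pair.
\end{thm}

A graph is \emph{almost-bipartite} if it has no triangle, and has a stable set whose deletion leaves maximum degree at most one. The main theorem of Chudnovsky, Fox, Scott, Seymour and Spirkl~\cite[4.5 and 8.6]{pp3} is a counting form of \ref{conj} for these graphs. (Our references to~\cite{pp3} use the numbering of the arXiv version.)

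\begin{thm}\label{main}
Let $H$ be almost-bipartite. There are $\vare,s>0$ such that if $G$ is an $\vare$-bounded graph with $n$ vertices, and $0\le c\le 1$, then $G$ has either at least $\vare c^sn^{|H|}$ copies of $H$, or a $c$-sparse $(\vare c^sn,\vare n)$-pair.
\end{thm}

The version in the abstract follows by halving $\vare$. Indeed, a graph with $n>1$ vertices and maximum degree less than $\vare n/2$ is either $\vare$-bounded, or edgeless with $\vare n/2<1$; and in the second case any two vertices give the required pair. Another consequence is~\cite[1.5]{pp3}:

\begin{thm}\label{cor}
Conjecture \ref{conj} is true whenever $H$ is almost-bipartite.
\end{thm}

Our purpose is to give a simpler proof of \ref{main}. The only earlier proof that we know is the one in~\cite{pp3}, and we keep its plan. One reserves pairwise sparse sets $C_1,\ldots,C_k$ for the stable set of $H$, and then embeds the rest of $H$ an edge at a time, shrinking the sets $C_i$ at each step. Both halves of this plan can be carried out much more directly.

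\begin{itemize}
\item In~\cite{pp3} the sets $C_i$ come from a two-player game, which is won by a nested induction and then simulated in $G$. We fix a Ramsey graph $R$ instead, and take an edge-maximal spanning subgraph of $R$ with many copies in $G$. The sets are read off from one of its copies.
\item The key lemma~\cite[8.3]{pp3} finds edges whose adjacency can be prescribed on one sixth of the sets $C_i$, with no say in which sixth. This makes it necessary to use extra sets, a universal almost-bipartite graph, and a potential function on matchings. Our \ref{edge} controls all the sets at once, so none of this is needed. It also avoids the splitting lemma~\cite[8.1]{pp3}.
\end{itemize}

Several ingredients are not ours. Lemma \ref{ramsey} is a case of the induced Ramsey theorem~\cite{deuber,EHPosa,rodlthesis}, and we prove it by the standard device of repeated substitution. Comparing the numbers of copies of a graph before and after adding an edge is an idea from~\cite[section 6]{pp3}; it is also used in~\cite{BNSS,NSS} to obtain one sparse or dense pair. The observations in \ref{typical}, and the idea of comparing vertices by approximate containment of their neighbourhoods, come from~\cite[section 8]{pp3}. The random step in \ref{edge} is a simple instance of dependent random choice~\cite{drc}. No result from these papers is assumed below.

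When a graph $G$ with $n\ge1$ vertices is understood, $\rho(F)$ denotes the number of copies of $F$ in $G$, divided by $n^{|F|}$. We will use two small facts.
\begin{itemize}
\item If $F$ contains $H$ then $\rho(H)\ge\rho(F)$, because a copy of $H$ has at most $n^{|F|-|H|}$ extensions to a copy of $F$.
\item If $G$ is $\vare$-bounded and $0<x\le\vare/2$, then $\ceil{xn}\le\max(1,2xn)\le\vare n$. In particular this applies to $x=c^q$ when $q\ge3$ and $0<c\le\min(2\vare,1/2)$.
\end{itemize}

\section{An induced Ramsey lemma}

For graphs $J,K$, we form $J\circ K$ by replacing each vertex of $J$ with a graph isomorphic to $K$, called a \emph{part}. Two parts are joined completely if they come from adjacent vertices of $J$, and otherwise not at all. So any set with exactly one vertex in each part induces a graph isomorphic to $J$.

\begin{thm}\label{ramsey}
For every non-null graph $H$ and integer $k\ge1$, there is a non-null graph $R$ such that every $H$-free spanning subgraph of $R$ has a stable set of size $k$ that is a clique of $R$.
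\end{thm}
\Proof
For $k=1$, take a single vertex. Now let $k>1$, and let $R'$ work for $k-1$. Call a set of vertices \emph{thin} if it induces an $R'$-free graph. Let $W_0$ be a single vertex, and let $W_j=R'\circ W_{j-1}$ for $j\ge1$. A thin set in $W_j$ misses one of the parts entirely. By induction on $j$, therefore, $W_j$ cannot be covered by $j$ or fewer thin sets.

Let $V(H)=\{1,\ldots,h\}$ and $R=H\circ W_h$, with parts $U_1,\ldots,U_h$. Let $F$ be an $H$-free spanning subgraph of $R$. For each vertex $y$, let $M(y)$ be the set of vertices adjacent to $y$ in $R$ but not in $F$. If every $M(y)$ were thin in $R$, we could choose $y_1,\ldots,y_h$ in turn, with $y_i$ in $U_i$ and outside $M(y_1)\cup\cdots\cup M(y_{i-1})$. These vertices would give a copy of $H$ in $F$, which is impossible.

So for some $y$, a set $Z\subseteq M(y)$ induces a subgraph of $R$ isomorphic to $R'$. By the choice of $R'$, some $k-1$ vertices of $Z$ form a stable set of $F$ and a clique of $R$. Adding $y$ gives the set required by \ref{ramsey}.~\bbox

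\section{Pairwise sparse sets}

The next result takes the place of~\cite[6.4]{pp3}. The sets it provides need not be disjoint.

\begin{thm}\label{tuple}
For every non-null graph $H$ and integers $k,t\ge1$, there is an integer $S\ge1$ such that the following holds for all sufficiently small $\vare>0$. Let $G$ be $\vare$-bounded with $n\ge1$ vertices, let $0<c\le2\vare$, and suppose that $\rho(H)<c^S$. Then there are $C_1,\ldots,C_k\subseteq V(G)$ such that $c^Sn\le|C_i|\le\vare n$ for all $i$, and $e(C_i,C_j)\le c^t|C_i||C_j|$ for all distinct $i,j$.
\end{thm}
\Proof
Take $R$ as in \ref{ramsey}, and let $m=|R|$. For each spanning subgraph $F$ of $R$, put $a(F)=(t+3)4^{|E(F)|}$, and call $F$ \emph{abundant} if $\rho(F)\ge c^{a(F)}$. Let $S=a(R)+1$, and let $\vare\le\min(2^{-m-1},1/(4k^2))$. Thus $m\vare\le1/2$, $c\le2^{-m}$ and $k^2c\le1/2$.

The edgeless spanning subgraph is abundant: we can embed its vertices one at a time, with at least $n-m\vare n\ge n/2$ choices for each, and $2^{-m}\ge c$. Choose an abundant $F$ with as many edges as possible, and write $a=a(F)$. Since $\rho(F)\ge c^S>\rho(H)$, the graph $F$ is $H$-free. By \ref{ramsey}, $F$ has a stable set, say $\{1,\ldots,k\}$, that is a clique of $R$. For $1\le i<j\le k$, the graph $F+ij$ is a spanning subgraph of $R$ and is not abundant; so
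$$\rho(F+ij)<c^{4a}\le c^{3a+t+3}.$$

For a copy $\phi$ of $F$ and $1\le i\le k$, let $C_i(\phi)$ be the set of $y\in V(G)$ such that resetting $\phi(i)$ to $y$ gives a copy of $F$. Call $\phi$ \emph{flexible} if all $k$ of these sets have size at least $c^{a+1}n$.

\medskip
\noindent(1) \emph{At least $c^an^m/2$ copies of $F$ are flexible.}
\medskip

Fix $i$, and group the copies of $F$ by their restrictions to $V(F)\setminus\{i\}$. There are at most $n^{m-1}$ groups, and the group of $\phi$ has exactly $|C_i(\phi)|$ members. Hence at most $c^{a+1}n^m$ copies have $|C_i(\phi)|<c^{a+1}n$. There are at least $c^an^m$ copies in all, and $kc\le1/2$, so (1) follows.

\medskip
\noindent(2) \emph{For $1\le i<j\le k$, the sum of $e(C_i(\phi),C_j(\phi))$ over all copies $\phi$ of $F$ is at most $c^{3a+t+3}n^{m+2}$.}
\medskip

If $y\in C_i(\phi)$ is adjacent to $z\in C_j(\phi)$, then resetting $\phi(i),\phi(j)$ to $y,z$ gives a copy of $F+ij$. That copy, together with the old values $\phi(i),\phi(j)$, determines the triple $(\phi,y,z)$. So there are at most $\rho(F+ij)n^m\cdot n^2$ such triples, which gives (2).

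\medskip
By (1), (2) and averaging, some flexible copy $\phi$ satisfies
$$\sum_{i<j}e(C_i(\phi),C_j(\phi))\le k^2c^{2a+t+3}n^2\le c^t\left(c^{a+1}n\right)^2.$$
Now any subsets $C_i\subseteq C_i(\phi)$ of size $\ceil{c^{a+1}n}$ satisfy \ref{tuple}.~\bbox

\section{Edges with prescribed neighbours}

Let $0<c\le1$ and $\vare,s>0$. We call a graph $G$ with $n\ge1$ vertices \emph{$(\vare,c,s)$-expanding} if it is $\vare$-bounded and has no $c$-sparse $(\vare c^sn,\vare n)$-pair. A vertex is \emph{typical} for a set $X$ if it is not in $X$, and has at least $c|X|$ and at most $|X|/3$ neighbours in $X$.

\begin{thm}\label{typical}
Let $G$ be $(\vare,c,s)$-expanding with $n$ vertices, where $\vare\le1/3$. Then $c<2\vare$ and $c^sn>1$. Moreover, if $X\subseteq V(G)$ and $c^sn\le|X|\le\vare n$, then all but at most $5\vare n$ vertices are typical for $X$.
\end{thm}
\Proof
We have $n>1/\vare\ge3$. Partition $V(G)$ into sets $A,B$ with $n/3\le|A|\le n/2$. This pair is not $c$-sparse, and $e(A,B)\le\vare n|A|\le2\vare|A||B|$; so $c<2\vare$. Also, for any vertex $v$, the pair $(\{v\},V(G)\setminus N[v])$ is an anticomplete $(1,\vare n)$-pair; so $1<\vare c^sn\le c^sn$.

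For the last assertion, at most $\vare n$ vertices lie in $X$. The vertices outside $X$ with fewer than $c|X|$ neighbours in $X$ form a $c$-sparse pair with $X$, so there are fewer than $\vare n$ of them. Finally, the degrees of the vertices in $X$ sum to at most $\vare n|X|$, so at most $3\vare n$ vertices have more than $|X|/3$ neighbours in $X$. This establishes \ref{typical}.~\bbox

Here is the idea of the next lemma. We want many edges $uv$ that can be given any prescribed triangle-free adjacency to the sets $C_1,\ldots,C_k$. The obstacle at $C_i$ is that the neighbourhood in $C_i$ of one end may almost contain that of the other. We record this by an arrow $u\to_iv$. Few vertices can be reached from a given vertex by two arrows with the same index. So if all members of a set $X$ receive an arrow from one vertex $w_i$, the arrows of index $i$ leaving $X$ end in a small set, which we discard. We can find such a vertex $w_i$ if arrows of index $i$ are plentiful, and if they are scarce we just subtract them.

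\begin{thm}\label{edge}
Let $k\ge1$, $s\ge2k+1$ and $5(k+1)\vare\le2^{-k-3}$, and let $G$ be $(\vare,c,s)$-expanding with $n$ vertices. Let $C_1,\ldots,C_k,D\subseteq V(G)$, with $c^{s-1}n\le|C_i|\le\vare n$ for all $i$, and $|D|\ge n/2$. Let $P,Q$ be disjoint subsets of $\{1,\ldots,k\}$. For $u,v\in V(G)$, let $C_i(u,v)$ be the set of $x\in C_i\setminus\{u,v\}$ such that
\begin{itemize}
\item $x$ is adjacent to $u$ if and only if $i\in P$; and
\item $x$ is adjacent to $v$ if and only if $i\in Q$.
\end{itemize}
Then at least $c^{2k+3}n^2$ ordered pairs $(u,v)$ of adjacent vertices of $D$ satisfy $|C_i(u,v)|\ge c^2|C_i|$ for all $i$.
\end{thm}
\Proof
Put $\lambda=2^{-k-3}$. By \ref{typical}, $c<2\vare$, and so $(2k+1)c\le\lambda$; in particular $c\le1/3$. Let $D'$ be the set of vertices in $D$ that are typical for every $C_i$. By \ref{typical}, $|D'|\ge n/2-5k\vare n\ge n/4$. Write $u\to_iv$ if $u,v\in D'$ and $|C_i(u,v)|<c^2|C_i|$. We seek adjacent pairs $(u,v)$ in $D'$ such that $u\to_iv$ holds for no $i$.

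\medskip
\noindent(1) \emph{For each $i$ and each $w\in D'$, there are at most $5\vare n$ vertices $v$ such that $w\to_iu\to_iv$ for some $u$.}
\medskip

If $i\notin P\cup Q$, then $|C_i(u,v)|\ge|C_i|/3$ for all $u,v\in D'$, and there are no arrows of index $i$. So let $i\in P\cup Q$. If $w\to_iu\to_iv$, then by considering adjacency to $u$ we see that $C_i(w,v)\subseteq C_i(w,u)\cup C_i(u,v)$, and hence
$$|C_i(w,v)|<2c^2|C_i|\le\tfrac23c|C_i|.$$
We show that such a vertex $v$ is not typical for the set $Z$ defined as follows.
\begin{itemize}
\item If $i\in P$, let $Z=C_i\cap N(w)$. Then $|Z|\ge c|C_i|$ and $C_i(w,v)=Z\setminus N(v)$. So $v$ has more than $|Z|/3$ neighbours in $Z$.
\item If $i\in Q$, let $Z=C_i\setminus N(w)$. Then $|Z|\ge\frac23|C_i|$ and $C_i(w,v)=Z\cap N(v)$. So $v$ has fewer than $c|Z|$ neighbours in $Z$.
\end{itemize}
In both cases $c^sn\le|Z|\le\vare n$, and (1) follows from \ref{typical}.

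\medskip
For $v\in D'$, let $I(v)$ be the set of indices $i$ such that $w\to_iv$ for at least $c^2n$ vertices $w$. There is a set $L\subseteq D'$ with $|L|\ge2^{-k}|D'|\ge2\lambda n$ on which $I(v)$ takes a constant value $I$. Call $(u,v)\in L\times L$ a \emph{stray} pair if $u\to_iv$ for some $i\notin I$. Each $v\in L$ is the second term of at most $kc^2n$ stray pairs. Consequently the set $L'$ of vertices in $L$ that are the first term of at most $2kc^2n$ stray pairs has size at least $|L|/2\ge cn$.

Choose $w_i\in D'$ for each $i\in I$, uniformly and independently at random. For each $u\in L'$, the probability that $w_i\to_iu$ for all $i\in I$ is at least $c^{2k}$. So we may fix the vertices $w_i$, and a set $X\subseteq L'$ of size $\ceil{c^{2k+1}n}$, such that $w_i\to_iu$ for all $i\in I$ and $u\in X$. Note that $c^sn\le|X|\le\vare n$.

Let $Y$ be the set of $v\in L$ that are typical for $X$, and for which there are no $u\in X$ and $i\in I$ with $u\to_iv$. By \ref{typical}, and by (1) applied to each $w_i$, we have $|Y|\ge|L|-5(k+1)\vare n\ge\lambda n$. Therefore
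$$e(X,Y)\ge c|X||Y|\ge\lambda cn|X|\ge(2k+1)c^2n|X|.$$
At most $2kc^2n|X|$ pairs in $X\times Y$ are stray. This leaves at least $c^2n|X|\ge c^{2k+3}n^2$ adjacent pairs $(u,v)\in X\times Y$ that are not stray. For such a pair, $u\to_iv$ fails for $i\notin I$ because the pair is not stray, and fails for $i\in I$ because $v\in Y$. The proof of \ref{edge} is complete.~\bbox

\section{Embedding almost-bipartite graphs}

We can now embed $H$ greedily. At first we ignore the pairs of vertices inside its stable set, and at the end we discard the few maps that are wrong on such a pair.

\bigskip
\noindent{\bf Proof of \ref{main}.}\ \
We may replace $H$ by any almost-bipartite graph containing it. By adding isolated vertices and leaves, we may therefore assume that $H$ has a stable set $A=\{a_1,\ldots,a_k\}$ such that $H\setminus A$ consists of $r$ disjoint edges $b_1b_1',\ldots,b_rb_r'$, where $k,r\ge1$. Let $P_j$ and $Q_j$ be the sets of indices $i$ such that $a_i$ is adjacent to $b_j$ and to $b_j'$ respectively. Since $H$ has no triangle, $P_j\cap Q_j=\emptyset$.

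Let $t=r(4k+3)+1$, let $S$ be given by \ref{tuple} for $H,k,t$, and let $s=t+kS$. Choose $\vare>0$ small enough for \ref{tuple} and \ref{edge}, and such that $4r\vare\le1$ and $2(k^2+1)\vare\le1$.

The theorem is trivial if $c=0$ or $n=0$, so we may assume that $G$ is $(\vare,c,s)$-expanding. By \ref{typical}, $c<2\vare$ and $c^sn>1$. It suffices to show that $\rho(H)\ge c^s$. We may assume that $\rho(H)<c^S$, and so there are sets $C_1,\ldots,C_k$ as in \ref{tuple}.

A \emph{placement} is a map $\phi:V(H)\to V(G)$ with $\phi(a_i)\in C_i$ for all $i$. The number of placements is
$$T=n^{2r}|C_1|\cdots|C_k|\ge c^{kS}n^{|H|}.$$
A placement $\phi$ \emph{respects} two distinct vertices $x,y$ of $H$ if $\phi(x)\ne\phi(y)$, and $\phi(x),\phi(y)$ are adjacent exactly when $x,y$ are.

\medskip
\noindent(1) \emph{At least $c^{t-1}T$ placements respect every pair of vertices not both in $A$.}
\medskip

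Let $C_i^0=C_i$. For $j=1,\ldots,r$ in turn, we choose the images $u_j,v_j$ of $b_j,b_j'$, and sets $C_i^j\subseteq C_i^{j-1}$ with $|C_i^j|\ge c^{2j}|C_i|$, as follows. Let $D$ be the set of vertices lying in none of the sets $N[u_\ell],N[v_\ell]$ with $\ell<j$. Then $|D|\ge n-2r\vare n\ge n/2$, and $|C_i^{j-1}|\ge c^{2r+S}n\ge c^{s-1}n$ for all $i$. Apply \ref{edge} to $C_1^{j-1},\ldots,C_k^{j-1},D,P_j,Q_j$. Let $(u_j,v_j)$ be any of the pairs it provides, and put $C_i^j=C_i^{j-1}(u_j,v_j)$.

After step $r$, map each $a_i$ to any vertex of $C_i^r$. Every placement made in this way respects the required pairs, and the number of them is at least
$$\left(c^{2k+3}n^2\right)^r\prod_{i=1}^k\left(c^{2r}|C_i|\right)=c^{t-1}T,$$
as (1) asserts.

\medskip
Now fix distinct $i,j\in\{1,\ldots,k\}$. The proportion of all placements that send $a_i,a_j$ to adjacent vertices is at most $c^t$, by the choice of $C_i,C_j$. The proportion that send them to the same vertex is at most $1/|C_j|\le c^t$, because $|C_j|\ge c^Sn>c^{S-s}\ge c^{-t}$. So at most $k^2c^tT$ placements fail to respect some pair in $A$. By (1), and since $(k^2+1)c\le1$, the number of copies of $H$ is at least
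$$\left(c^{t-1}-k^2c^t\right)T\ge c^tT\ge c^sn^{|H|}.$$
Thus \ref{main} holds.~\bbox

For completeness we deduce \ref{cor}, in the same way as in~\cite[section 3]{pp3}.

\bigskip
\noindent{\bf Proof of \ref{cor}.}\ \
Let \ref{main} hold with $\delta\le1$ in place of $\vare$, and put $\vare=\min(\delta/4,1/(s+1))$. Let $G$ be $\vare$-bounded and $H$-free, with $n>1$ vertices. Put $c=n^{-1/(s+1)}$ and $x=\vare n^{\vare}$, so that $x\le\vare/c$. If $x\le1$, then a vertex and its non-neighbours form the pair we want. So we may assume that $x>1$, and hence $\ceil{x}\le2\vare/c$.

Since $c^sn=1/c$, \ref{main} gives a $c$-sparse $(\delta/c,\delta n)$-pair $(A,B)$. Let $A'$ consist of the $\ceil{x}$ vertices of $A$ with fewest neighbours in $B$. Then $e(A',B)\le c\ceil{x}|B|\le|B|/2$. Hence at least $|B|/2\ge\vare n$ vertices of $B$ have no neighbour in $A'$, and \ref{cor} follows.~\bbox

\begin{thebibliography}{99}
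\bibitem{BNSS} M. Buci\'c, T. Nguyen, A. Scott and P. Seymour, ``Induced subgraph density. I. A loglog step towards Erd\H{o}s-Hajnal'', {\tt arXiv:2301.10147}.
\bibitem{pp3} M. Chudnovsky, J. Fox, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. III. Sparse graphs with no polynomial-sized anticomplete pairs'', {\em J. Graph Theory} {\bf 95} (2020), 315--340, {\tt arXiv:1810.00058}.
\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, ``Recent developments in graph Ramsey theory'', in {\em Surveys in Combinatorics 2015}, Cambridge University Press, 2015, 49--118.
\bibitem{deuber} W. Deuber, ``Generalizations of Ramsey's theorem'', in {\em Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai {\bf 10}, North-Holland, 1975, 323--332.
\bibitem{EHP} P. Erd\H{o}s, A. Hajnal and J. Pach, ``A Ramsey-type theorem for bipartite graphs'', {\em Geombinatorics} {\bf 10} (2000), 64--68.
\bibitem{EHPosa} P. Erd\H{o}s, A. Hajnal and L. P\'osa, ``Strong embeddings of graphs into colored graphs'', in {\em Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai {\bf 10}, North-Holland, 1975, 585--595.
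\bibitem{drc} J. Fox and B. Sudakov, ``Dependent random choice'', {\em Random Structures and Algorithms} {\bf 38} (2011), 68--99.
\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour, ``Induced subgraph density. III. Cycles and subdivisions'', {\tt arXiv:2307.06379}.
\bibitem{rodlthesis} V. R\"odl, {\em The dimension of a graph and generalized Ramsey theorems}, Master's thesis, Charles University, Prague, 1973.
\bibitem{rodl} V. R\"odl, ``On universality of graphs with uniformly distributed edges'', {\em Discrete Math.} {\bf 59} (1986), 125--134.
\end{thebibliography}
\end{document}
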